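\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\qform}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\pform}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tra}{{\tr}_\star}
\newcommand{\Fb}{\overline{F}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Involutions of degree 8 and forms of dimension 8]
{Involutions of degree $8$ and quadratic forms of dimension $8$
in index at most $4$: elementary proofs}
\author{Claude}
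\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Masquelein, Qu\'eguiner-Mathieu and Tignol, a totally
decomposable algebra with orthogonal involution of degree $8$ and index
at most $4$ has a split orthogonal factor of degree $2$. We deduce this
from the fact that a linear map from a space of dimension $7$ to a space
of dimension $6$ has a nonzero kernel. We also obtain Izhboldin and
Karpenko's description of the corresponding $8$-dimensional quadratic
forms as transfers, by computing the eigenvalues of one skew-symmetric
operator.
\end{abstract}

\maketitle

Let $F$ be a field of characteristic not $2$. Among the quadratic forms
over $F$ of even dimension and trivial discriminant, those of dimension
$4$ are similar to Pfister forms, and those of dimension $6$ to Albert
forms. The next case is due to Izhboldin and
Karpenko~\cite[Thm 16.10]{IK00}: the forms of dimension $8$ whose Clifford
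algebra has index at most $4$ are the transfers of scaled two-fold Pfister
forms from quadratic \'etale extensions. Their argument depends on Rost's
theorem on $14$-dimensional forms in $I^3F$.

Masquelein, Qu\'eguiner-Mathieu and Tignol~\cite{MQT} found a second
proof, through a decomposability theorem for algebras with involution
(Theorem~\ref{dec.thm} below). To establish that theorem, they combine the
criterion for total decomposability given by
triality~\cite[(42.11)]{KMRT}, the computation of the Clifford algebra of
an orthogonal sum~\cite{D,LT}, the classification of orthogonal involutions
in degree $4$~\cite{LT} and, in index at most $2$, results of
Becher~\cite{Becher}. To pass to quadratic forms, they use triality again,
Tao's theorem on the Clifford algebra of a tensor product~\cite{Tao}, the
equivalence $A_1^2\equiv D_2$, and their own description of the Clifford
algebra with involution of a transfer.

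This note proves both theorems without any of these tools. The
decomposability theorem is a dimension count (\S\ref{dec.sec}). The theorem
of Izhboldin and Karpenko follows, in \S\ref{ik.sec}, from the eigenvalue
computation of \S\ref{clif.sec}. The two proofs are independent of each
other, and each treats the indices $1$, $2$ and $4$ together.

The ingredients are classical. The idea of comparing the two halves of a
hermitian form is taken from~\cite[\S 3]{MQT}. Anticommuting skew-symmetric
elements have served as a source of similitudes since Hurwitz and Radon;
see Shapiro's book~\cite{Sh}. The eigenvalues in \S\ref{clif.sec} are the
weights of a half-spin representation, and the way we lift a bilinear form
along a trace is familiar from the study of isometries, see for
example~\cite{Mil}. What appears to be new is the count of
\S\ref{dec.sec}, and the use of a skew-symmetric zero divisor in the
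Clifford algebra to produce the transfer.

\section{Notation and statement of the theorems}
\label{not.sec}

Our terminology is that of~\cite{KMRT} and~\cite{Lam}. Forms are
nonsingular, involutions are $F$-linear, and $\Fb$ is an algebraic closure
of $F$. We put $\pform{\la}=\qform{1,-\la}$. For a quadratic space
$(V,\phi)$, the algebra $\End_F(V)$ with the adjoint involution $\ad_\phi$
is written $\Ad_\phi$. The space of skew-symmetric elements of an algebra
with involution $(A,\sigma)$ is written $\Skew(A,\sigma)$.

Let $L/F$ be a quadratic \'etale extension, with trace $\tr$. The transfer
of a quadratic form $\psi$ over $L$ is the form $\tra(\psi)=\tr\circ\psi$
over $F$. If $L=F\times F$, then $\psi$ is a pair of forms and $\tra(\psi)$
is their orthogonal sum. We write $GP_2(L)$ for the set of forms similar to
a two-fold Pfister form over $L$ (componentwise if $L=F\times F$). By
diagonalisation, these are exactly the forms of rank $4$ whose determinant
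is a square.

\medskip
The index hypothesis is used only through the following construction. Let
$(A,\sigma)$ be a central simple algebra with orthogonal involution, of
degree $8$ and index at most $4$. There are a division algebra with
orthogonal involution $(\Delta,\tau)$ and a hermitian space $(M,h)$ over it
such that $(A,\sigma)=(\End_\Delta(M),\ad_h)$, see
\cite[(2.8), (3.1), (4.2)]{KMRT}. The dimension of $M$ is even, so a
diagonalisation of $h$ gives
\[M=N\perp N',\qquad \dim_\Delta N=\dim_\Delta N'.\]
Let $h_N$ be the restriction of $h$ to $N$, and let $e=\sigma(e)\in A$ be
the orthogonal projection onto $N$. Then
\begin{equation}
\label{D.eq}
(D,\theta)=(eAe,\sigma|_{eAe})=(\End_\Delta(N),\ad_{h_N})
\end{equation}
is an algebra of degree $4$ with orthogonal involution. Over $\Fb$ it
becomes $M_4(\Fb)$ with the transpose involution, hence
\[\dim_F\Skew(D,\theta)=6.\]
Like every central simple algebra of degree $4$ with an $F$-linear
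involution, $D$ is a biquaternion algebra (Albert,
see~\cite[(16.1)]{KMRT}).

An algebra with involution is \emph{totally decomposable} if it is a tensor
product of quaternion algebras with involution. Here are the two
statements.

\begin{thm}[Masquelein, Qu\'eguiner-Mathieu, Tignol]
\label{dec.thm}
Every totally decomposable algebra with orthogonal involution $(A,\sigma)$
of degree $8$ and index at most $4$ has the form
\[(A,\sigma)\simeq(D,\theta)\ot\Ad_\pform{\la},\]
where $\la\in F^\times$ and $(D,\theta)$ is a biquaternion algebra with
orthogonal involution.
\end{thm}

\begin{thm}[Izhboldin, Karpenko]
\label{ik.thm}
For a quadratic form $\phi$ of dimension $8$ over $F$, the two conditions
below are equivalent:

(i) the discriminant of $\phi$ is trivial, and its Clifford algebra has
index at most $4$;

(ii) $\phi\simeq\tra(\psi)$ for some quadratic \'etale extension $L/F$ and
some $\psi\in GP_2(L)$.
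\end{thm}

We recall the structure of the Clifford algebra $\C(\phi)$ of an
$8$-dimensional space $(V,\phi)$, see~\cite[V, \S 2]{Lam}. The product
$z=e_1\cdots e_8$ of an orthogonal basis is independent of the basis up to
a scalar. The even part $\C_0(\phi)$ has center $F\oplus Fz$, and $z^2$
represents the discriminant. If the discriminant is trivial, we arrange
that $z^2=1$. Then $\C_+(\phi)=\C_0(\phi)\frac{1+z}2$ is central simple of
degree $8$ and Brauer-equivalent to $\C(\phi)$.

This is enough to prove that (ii) implies (i). Suppose first that $L$ is a
field, with nontrivial $F$-automorphism $\iota$. The splitting
$L\ot_FL\simeq L\times L$ gives a decomposition $V\ot_FL=V_1\perp V_2$, in
which $V_1$ is isometric to $\psi$ and $V_2=\iota(V_1)$. As $\det\psi$ is a
square, $V_1$ has an orthogonal basis whose product
$z_1\in\C_0(\phi)\ot_FL$ satisfies $z_1^2=1$. Put $z_2=\iota(z_1)$. If
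$L=F\times F$, we have $V=V_1\perp V_2$ over $F$, and we choose such a
product $z_i$ for each $V_i$. In both cases $z_1$ and $z_2$ commute, so
$z_1+z_2$ and $z=z_1z_2$ lie in $\C_0(\phi)$. Since $z^2=1$, the
discriminant of $\phi$ is trivial. Moreover
\[\frac{1+z}2=\frac{(1+z_1)(1+z_2)}4+\frac{(1-z_1)(1-z_2)}4\]
is a sum of two nonzero orthogonal idempotents of $\C_0(\phi)$. Thus
$\C_+(\phi)$ is not a division algebra, and (i) holds. The other
implication is proved in \S\ref{ik.sec}.

\section{Skew-symmetric elements of the Clifford algebra}
\label{clif.sec}

This section is needed only for Theorem~\ref{ik.thm}. Let $(V,\phi)$ have
dimension $8$ and trivial discriminant. The involution $\gamma$ of
$\C(\phi)$ which fixes $V$ acts on a product of $k$ distinct basis vectors
by the sign $(-1)^{k(k-1)/2}$. So it fixes $z$ and induces an involution
$\gamma_+$ on $\C_+(\phi)$. Let $\g$ be the span of the commutators $vw-wv$
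with $v,w\in V$. It is a Lie algebra of dimension $28$, with basis
$(e_ie_j)_{i<j}$. For $\xi\in\g$ and $v\in V$, put
\[\xi_+=\xi\,\frac{1+z}2,\qquad T_\xi(v)=\xi v-v\xi.\]
The maps $\xi\mapsto\xi_+$ and $\xi\mapsto T_\xi$ are isomorphisms of Lie
algebras
\begin{equation}
\label{lie.eq}
\Skew(\C_+(\phi),\gamma_+)\xleftarrow{\ \sim\ }\g
\xrightarrow{\ \sim\ }\Skew(\Ad_\phi).
\end{equation}
For the first, note that $\Skew(\C_0(\phi),\gamma)$ is spanned by the
products of two or six basis vectors, so it equals $\g\oplus z\g$. For the
second, note that $T_{e_ie_j}$ sends $e_j$ to $2\phi(e_j)e_i$, sends $e_i$
to $-2\phi(e_i)e_j$, and kills the other basis vectors. In particular
$\gamma_+$ is orthogonal, because its skew-symmetric elements form a space
of dimension $28$. (The isomorphisms~\eqref{lie.eq} underlie triality, but
we need nothing about them beyond these lines.)

\begin{prop}
\label{eigen.prop}
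Assume $F$ is algebraically closed. Let $\xi\in\g$ be such that
$\xi_+\in\C_+(\phi)\simeq M_8(F)$ is diagonalisable of rank $4$, with four
distinct nonzero eigenvalues. Then $T=T_\xi$ is diagonalisable, with
characteristic polynomial
\[(X^2-\alpha)^2(X^2-\beta)^2\]
for some distinct $\alpha,\beta\in F^\times$.
\end{prop}

\begin{proof}
By uniqueness of the Jordan decomposition, the semisimple and nilpotent
parts of $T$ lie in $\Skew(\Ad_\phi)$. Write the nilpotent part as
$T_\eta$. By~\eqref{lie.eq}, the operator $[\xi,\,\cdot\,]$ on $\g$ has
nilpotent part $[\eta,\,\cdot\,]$, and it is diagonalisable since $\xi_+$
is. Hence $\eta$ commutes with all the $e_ie_j$, and
$\eta\in\g\cap(F\oplus Fz)=0$. So $T$ is diagonalisable.

The eigenspaces of $T$ for $a$ and $a'$ are orthogonal unless $a+a'=0$.
Therefore $V$ is an orthogonal sum of four $T$-stable planes $P_i$. Let
$u_i\in\g$ be the product of an orthogonal basis of $P_i$, scaled so that
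$u_i^2=1$. The $u_i$ commute, and after a change of sign we have
$u_1u_2u_3u_4=z$. The operator $T_{u_i}$ vanishes on $P_i^\perp$, has
eigenvalues $\pm2$ on $P_i$, and spans the skew-symmetric operators of
$P_i$. Thus
\[\xi=a_1u_1+a_2u_2+a_3u_3+a_4u_4\]
for some $a_i\in F$, and the eigenvalues of $T$ are
$\pm2a_1,\dots,\pm2a_4$.

The elements $\prod_i\frac{1+\eps_iu_i}2$, with $\eps_i=\pm1$ and
$\eps_1\eps_2\eps_3\eps_4=1$, are eight nonzero orthogonal idempotents of
$\C_+(\phi)$. Each of them therefore has rank $1$, and the eigenvalues of
$\xi_+$, counted with multiplicity, are the eight sums
\[\eps_1a_1+\eps_2a_2+\eps_3a_3+\eps_4a_4,
\qquad\eps_1\eps_2\eps_3\eps_4=1.\]
Four of these sums vanish. Among the corresponding sign vectors, choose two
that are not opposite; they differ in exactly two places. After changing
the signs of an even number of the $u_i$ and renumbering, we may assume
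they are $(1,1,1,1)$ and $(1,1,-1,-1)$. Then $a_2=-a_1$ and $a_4=-a_3$, and
the nonzero eigenvalues of $\xi_+$ are $\pm2a_1\pm2a_3$. They are distinct,
so $a_1$, $a_3$ and $a_1\pm a_3$ are nonzero. The proposition follows, with
$\alpha=4a_1^2$ and $\beta=4a_3^2$.
\end{proof}

\section{Proof of the decomposability theorem}
\label{dec.sec}

Let $(A,\sigma)=\bigotimes_{r=1}^3(Q_r,\sigma_r)$ be as in
Theorem~\ref{dec.thm}, and define $(D,\theta)$ by~\eqref{D.eq}. It suffices
to find $\la\in F^\times$ such that
\begin{equation}
\label{goal.eq}
h\simeq h_N\perp\qform{-\la}h_N,
\end{equation}
because the algebra with involution adjoint to the right-hand side is
$(D,\theta)\ot\Ad_\pform{\la}$. Total decomposability enters through the
following observation.

\begin{lem}
\label{seven.lem}
There is a $7$-dimensional subspace $S\subset\Skew(A,\sigma)$ on which
$s\mapsto s^2$ is a nonsingular quadratic form with values in $F$.
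\end{lem}

Given the lemma, consider the $F$-linear map
\[S\rightarrow\Skew(D,\theta),\qquad s\mapsto ese.\]
Since $7>6$, its kernel contains some $s\neq0$. The equation $ese=0$ means
that $s(N)\subset N'$.

If $\la=s^2$ is nonzero, then $s$ is invertible, so it maps $N$ bijectively
onto $N'$. As $\sigma(s)s=-\la$, we have $h(sm,sn)=-\la h(m,n)$ for all
$m,n\in N$, and~\eqref{goal.eq} follows.

If $s^2=0$, the quadratic form on $S$ is isotropic, so some $y\in S$
satisfies $y^2=1$. Then $M$ is the direct sum of the two eigenspaces of
$y$, which are totally isotropic because $h(ym,yn)=-h(m,n)$. So $h$ is
hyperbolic. Hyperbolic forms of the same dimension are isometric,
hence~\eqref{goal.eq} holds with $\la=1$. This proves
Theorem~\ref{dec.thm}, once we have written down $S$.

\begin{proof}[Proof of Lemma~\ref{seven.lem}]
Each $Q_r$ has a quaternion basis $1,i_r,j_r,k_r=i_rj_r$ in which $k_r$ is
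skew-symmetric, while $i_r$ and $j_r$ are symmetric if $\sigma_r$ is
orthogonal and skew-symmetric if $\sigma_r$ is
symplectic~\cite[(2.21)]{KMRT}. Since $\sigma$ is orthogonal, the number of
symplectic $\sigma_r$ is $0$ or $2$. If it is $0$, take
\[k_1i_2,\quad k_1j_2,\quad k_2i_3,\quad k_2j_3,\quad
k_3i_1,\quad k_3j_1,\quad k_1k_2k_3.\]
If, say, $\sigma_1$ and $\sigma_2$ are symplectic, take
\[i_1i_3,\quad j_1i_3,\quad k_1i_3,\quad
i_2j_3,\quad j_2j_3,\quad k_2j_3,\quad k_3.\]
In either list, the seven elements are skew-symmetric, anticommute in
pairs, and have their squares in $F^\times$. They are therefore an
orthogonal basis of a space $S$ as required.
\end{proof}

\section{A direct proof of Izhboldin and Karpenko's theorem}
\label{ik.sec}

Let $(V,\phi)$ satisfy condition (i) of Theorem~\ref{ik.thm}. If $F$ is
finite, then $\phi$ is hyperbolic and (ii) holds with $L=F\times F$. So we
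assume $F$ is infinite, and apply the construction~\eqref{D.eq} to
$(A,\sigma)=(\C_+(\phi),\gamma_+)$.

Choose $x\in\Skew(D,\theta)$ whose reduced characteristic polynomial in $D$
is separable. This is possible because the condition is Zariski open, and
is satisfied by some skew-symmetric $4\times4$ matrix over $\Fb$. The
polynomial is even and separable, so its roots are nonzero. Viewed in
$A\ot_F\Fb$, the element $x=exe$ is thus diagonalisable of rank $4$, with
four distinct nonzero eigenvalues. By~\eqref{lie.eq} we have $x=\xi_+$ for
some $\xi\in\g$. Put
\[T=T_\xi,\qquad t=T^2,\qquad L=F[t]\subset\End_F(V).\]
By Proposition~\ref{eigen.prop}, $t$ is diagonalisable over $\Fb$, with two
distinct nonzero eigenvalues $\alpha$ and $\beta$, each of multiplicity
$4$. So $L$ is a quadratic \'etale extension of $F$, the element $t$ is a
unit of $L$, and $V$ is a free $L$-module of rank $4$. The operator $T$ is
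$L$-linear. Its determinants on the two eigenspaces of $t$ in $V\ot_F\Fb$
are $\alpha^2$ and $\beta^2$, which means that
\[{\det}_L(T)=t^2.\]

Let $b$ be the symmetric bilinear form with $b(v,v)=\phi(v)$. As the trace
form of $L$ is nonsingular, there is a unique map $B:V\times V\to L$ such
that
\[\tr\big(\ell B(v,w)\big)=b(\ell v,w)
\qquad\text{for all }\ell\in L\text{ and }v,w\in V.\]
Since $T$ is skew-symmetric for $b$, the elements of $L$ are symmetric for
$b$. It follows that $B$ is a nonsingular symmetric $L$-bilinear form, and
that $B(Tv,w)=-B(v,Tw)$. Taking $\ell=1$, we get $\phi=\tra(\psi)$, where
$\psi(v)=B(v,v)$.

Finally, the form $(v,w)\mapsto B(v,Tw)$ is alternating. Its determinant in
an $L$-basis of $V$, which equals $\det(B)\,t^2$, is therefore the square
of its Pfaffian. Hence $\det(B)$ is a square in $L$, that is,
$\psi\in GP_2(L)$. This completes the proof of Theorem~\ref{ik.thm}.

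\begin{remark}
Both proofs work for every nonsingular subspace $N\subset M$ of half
dimension. They are linked by the discriminant of $\theta$. In the notation
of \S\S\ref{clif.sec} and~\ref{ik.sec}, this discriminant is the square
class of
\[d=\Nrd_D(x)=16(a_1+a_3)^2(a_1-a_3)^2=(\alpha-\beta)^2,\]
so that $L\simeq F[X]/(X^2-d)$. This is the extension obtained
in~\cite[\S 4]{MQT}. Examples of Sivatski~\cite[Prop.~5]{Siv} show that in
Theorem~\ref{dec.thm} one cannot always take $(D,\theta)$ totally
decomposable, and examples in~\cite{HT} and~\cite[\S 16]{IK00} show that in
Theorem~\ref{ik.thm} one cannot always take $L=F\times F$.
\end{remark}

\end{document}
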